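\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\newcommand{\FEPR}{\textsc{FEPR}}

\begin{document}

\title{A Short Proof that the Planar Straight-line Realizability\\
of 2-Trees is NP-hard, with Three Edge Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Planar Realizability of 2-Trees with Three Edge Lengths}
\institute{}
\maketitle

\begin{abstract}
The \textsc{Fixed Edge-Length Planar Realization} problem asks whether a graph
can be drawn without crossings so that every edge is a segment of prescribed
length. Alegr\'ia, Borrazzo, Da Lozzo, Di Battista, Frati, and Patrignani proved
that it is NP-hard for $2$-trees with four distinct lengths. We give a short
proof of their theorem, in which one gadget with at most six vertices, attached
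to a rigid frame, serves for variables, clauses, and wires alike. The proof needs
only the lengths $1$, $4$, and $7$. It therefore also settles the case of three
distinct lengths, which they left open.

\keywords{Graph realizations \and 2-trees \and prescribed edge lengths \and NP-hardness}
\end{abstract}

\section{Introduction}\label{sec:intro}

Prescribing the length of every edge is one of the most basic constraints that
can be put on a drawing of a graph. The \textsc{Fixed Edge-Length Planar
Realization} problem (\FEPR) asks whether such a prescription can be met by a
planar straight-line drawing. Eades and Wormald~\cite{ew} proved that the problem
is NP-hard. It remains so for triconnected graphs with unit lengths, by a result
of Cabello, Demaine, and Rote~\cite{cdr}, and Abel et al.~\cite{abel} showed that
the unit-length problem for general graphs is $\exists\mathbb R$-complete.
Recently, Depian et al.~\cite{depian} studied realizations inside a polygonal
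domain.

Alegr\'ia et al.~\cite{abd} considered $2$-trees. Among other results, they
proved that \FEPR{} is NP-hard for $2$-trees with four distinct lengths and
solvable in linear time for $2$-trees with at most two, and they asked about
three. Their hardness proof, the only one we know of, starts from a rectilinear
representation of a planar monotone formula. It assembles transmission, split,
variable, ladder, flag, and clause gadgets, and it verifies the clause gadget by
a numerical computation of angles and distances.

We give a simpler proof of this hardness theorem, with three lengths
(Section~\ref{sec:hardness}). Apart from a rigid frame, whose shape depends only
on the size of the formula, there is a single gadget. It is a flat triangle, the
\emph{flap}, which carries one, two, or three thin triangles, the \emph{fins}.
All the logic comes from one fact: \emph{flaps fit together in a cell of the frame
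if and only if they carry at most three fins in total}. Realizing the $2$-tree
thus amounts to orienting the edges of a graph subject to a capacity at each
vertex, and this problem encodes satisfiability directly.
Section~\ref{sec:prelim} fixes the terminology, and
Section~\ref{sec:conclusions} discusses what remains open.

Two geometric ideas are taken from~\cite{abd}. One is to use a frame of
equilateral triangles on whose edges isosceles triangles can flip. The other,
found in their flag gadget, is to put thin triangles on both legs of an isosceles
triangle so that they cannot all be folded into it. The orientation problem is
known as \emph{graph balancing}, and our encoding of a formula adapts the
reductions of Asahiro et al.~\cite{ajmoz} and of Ebenlendr, Kr\v{c}\'al, and
Sgall~\cite{eks}; see~\cite{amo} for planar graphs. None of the results of these
papers is used in the proof. We rely only on the hardness of a variant of planar
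3-SAT and on orthogonal grid drawings. Since the lengths are constant integers,
the hardness holds in the strong sense, in the Turing machine model.

\section{Preliminaries}\label{sec:prelim}

\paragraph{2-trees and realizations.}
A \emph{$2$-tree} is a graph that can be built from a $3$-cycle by repeatedly
adding a new vertex adjacent to both ends of an existing edge. A graph is
\emph{weighted} if each edge has a prescribed positive length. A \emph{planar
straight-line realization}, or just \emph{realization}, of a weighted graph maps
the vertices to distinct points and the edges to segments of the prescribed
lengths, so that edges meet only at common end-vertices. We identify a $3$-cycle
with the closed triangle that it bounds.

\begin{observation}\label{obs:nested}
In a realization, two distinct triangles have disjoint interiors unless one
properly contains the other. In particular, distinct congruent triangles have
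disjoint interiors.
\end{observation}

Indeed, the two boundaries share at most a vertex or an edge. The rest of each
boundary is connected, so it lies entirely inside or entirely outside the other
triangle.

\paragraph{Formulas and grid drawings.}
The \emph{incidence graph} $G_\phi$ of a CNF formula $\phi$ joins each variable to
the clauses in which it occurs. We use the following two results.
\begin{description}
\item[(R1)] Satisfiability is NP-hard for formulas $\phi$ such that $G_\phi$ is
planar, every clause has two or three literals, and every variable occurs in
exactly three clauses, twice with one sign and once with the
other~\cite{dahlhaus} (see also~\cite{ddd}). After renaming literals, we may
assume that every variable occurs twice positively and once negatively.
\item[(R2)] Given a planar graph of maximum degree at most four, one can compute
in polynomial time a crossing-free drawing on an integer grid of polynomial size
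in which the vertices are grid points and the edges follow the grid
lines~\cite{bk}.
\end{description}

\section{NP-hardness for 2-trees with three edge lengths}\label{sec:hardness}

This section is devoted to the following theorem. Its second statement is the
hardness theorem of~\cite{abd}.

\begin{theorem}\label{th:main}
The \FEPR{} problem is NP-hard for weighted $2$-trees whose edge lengths belong
to $\{1,4,7\}$. It is also NP-hard for weighted $2$-trees with exactly four
distinct edge lengths, namely $1$, $4$, $5$, and $7$.
\end{theorem}

Fix a formula $\phi$ as in (R1). In Section~\ref{sec:aux} we turn $\phi$ into an
orientation problem on the cells of a triangular grid. In
Section~\ref{sec:gadgets} we describe the frame, which represents the cells, and
the flaps, which represent the edges to be oriented. In Section~\ref{sec:proof}
we put them together.

\subsection{The auxiliary orientation problem}\label{sec:aux}

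Let $p=(7,0)$ and $q=(7/2,7\sqrt3/2)$. For $0\le i,j\le N$, let $R_{i,j}$ be the
translate by $ip+jq$ of the rhombus with corners $0,p,p+q,q$. Its short diagonal
splits $R_{i,j}$ into two equilateral triangles of side $7$, called \emph{cells}.
A \emph{cell graph} is a graph whose vertices are cells and whose edges only join
cells with a common side.

Suppose that each edge of a graph has a \emph{size} in $\{1,2,3\}$. An orientation
of the graph is \emph{feasible} if, at every vertex, the sizes of the incoming
edges sum to at most $3$.

\begin{lemma}\label{lem:orientation}
One can construct in polynomial time a polynomially bounded integer $N$ and a
cell graph $H$ with edge sizes in $\{1,2,3\}$, using no cell of the rhombi
$R_{0,j}$, such that $H$ has a feasible orientation if and only if $\phi$ is
satisfiable.
\end{lemma}

\begin{proof}
Draw $G_\phi$ by (R2) and scale the drawing by $3$. This yields a subgraph $S$ of
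the square grid on $\{1,\dots,N\}^2$ that is a subdivision of $G_\phi$, with each
edge of $G_\phi$ replaced by a path of at least three edges. Represent the point
$(i,j)$ by $R_{i,j}$. Each edge of $S$ then corresponds to a side shared by two
rhombi, and we join the two cells at that side. If both cells of a rhombus receive
an edge in this way, we also join them to each other. One of the two has received
only one edge, because $S$ has maximum degree $3$, so this step merely subdivides
an edge. The resulting cell graph $H$ is thus again a subdivision of $G_\phi$, with
a path of at least three edges for each occurrence of a literal.

At each variable, give size $1$ to the first edges of the paths of its two
positive occurrences. At each clause with three literals, give sizes $2,1,1$ to
the three incident edges. Give size $3$ to all other edges, so that every
subdivision vertex is incident to an edge of size $3$. Then an orientation is
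feasible if and only if
\begin{enumerate}
\item[(i)] every subdivision vertex has an outgoing edge,
\item[(ii)] every clause has an outgoing edge, and
\item[(iii)] no variable is entered by both a positive and a negative path.
\end{enumerate}
Given a satisfying assignment, direct each path towards its variable if its
literal is true, and towards its clause otherwise. Then (i)--(iii) hold.
Conversely, if (i)--(iii) hold, then by (ii) and (i) every clause has a path that
is entirely directed towards its variable. By (iii), the literals of these paths
can all be made true at once.\qed
\end{proof}

\subsection{Description of the gadgets}\label{sec:gadgets}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.22,font=\small]
  \fill[black!12] (3.5,6.062)--(10.5,6.062)--(7,7.999)--(10.5,9.935)
     --(3.5,9.935)--(0,7.999)--cycle;
  \foreach \s/\t in {0/0,7/0,14/0,3.5/9.935,10.5/9.935,17.5/9.935}{
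    \begin{scope}[shift={(\s,\t)}]
      \draw (0,0)--(7,0)--(10.5,6.062)--(3.5,6.062)--cycle;
      \draw (7,0)--(3.5,6.062);
    \end{scope}}
  \draw (3.5,6.062)--(10.5,9.935) (10.5,6.062)--(3.5,9.935)
        (3.5,6.062)--(0,7.999)--(3.5,9.935) (0,7.999)--(7,7.999);
  \draw[dashed] (17.5,6.062)--(17.5,9.935) (24.5,6.062)--(24.5,9.935);
  \node at (21,7.999) {window};
  \node[left] at (0,7.999) {$z$};
  \node[right] at (7.6,7.999) {$m$};
  \node at (2,5.4) {$a$};
  \node at (11.4,7) {$b$};
  \node at (2.4,10.9) {$a'$};
  \node at (11.6,9) {$b'$};
\end{tikzpicture}
\hfil
\begin{tikzpicture}[scale=0.65,font=\small]
  \fill[black!12] (0,0)--(3.5,1.936)--(2.910,2.744)--cycle;
  \fill[black!12] (7,0)--(3.5,1.936)--(4.090,2.744)--cycle;
  \fill[black!30] (0,0)--(3.5,1.936)--(3.871,1.008)--cycle;
  \draw (0,0)--(7,0)--(3.5,6.062)--cycle;
  \draw[dotted] (0,0)--(3.5,3.5)--(7,0);
  \draw[thick] (0,0)--(3.5,1.936)--(7,0)--cycle;
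  \draw (0,0)--(2.910,2.744)--(3.5,1.936)--(4.090,2.744)--(7,0);
  \draw (0,0)--(3.871,1.008)--(3.5,1.936);
  \node[left] at (0,0) {$u$};
  \node[right] at (7,0) {$v$};
  \node[above] at (3.5,6.062) {$x$};
  \node at (3.5,2.5) {$w$};
\end{tikzpicture}
\caption{Left: two rows of the frame and their connector (shaded). Right: a flap
of size $3$ in a cell. Its body is drawn thick and its roof is dotted; two fins
are spread (light) and one is folded (dark).}
\label{fig:gadgets}
\end{figure}

\paragraph{The frame.}
Refer to Fig.~\ref{fig:gadgets}. The cells of $R_{0,j},\dots,R_{N,j}$ form
\emph{row $j$}. Separate the rows by moving row $j$ upwards by $j\sqrt{15}$. Each
horizontal side that was shared by two cells now has two copies, which are the
bottom and the top of a $7\times\sqrt{15}$ rectangle. We call this rectangle a
\emph{window}. Since $7^2+15=8^2$, the center of a window is at distance $4$ from
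its corners.

We join each two consecutive rows by a \emph{connector} at their leftmost window.
Let $a,b$ be the bottom corners and $a',b'$ the top corners of this window, with
$a$ and $a'$ on the left. Add a vertex $m$ at its center, a vertex $z=m-(7,0)$,
and the triangles
\[
(m,b,a),\qquad (m,a,z),\qquad (m,z,a'),\qquad (m,a',b'),
\]
each of which has sides $4,4,7$. The rows and the connectors form a planar drawing
$\Gamma_F$ of a graph $F$, the \emph{frame}, to whose edges we prescribe their
lengths in $\Gamma_F$. The frame is a $2$-tree: start with row $0$, add $m,z,a',b'$
in this order, continue with row $1$ from left to right, and so on.

\begin{lemma}\label{lem:frame}
Every realization of $F$ is congruent to $\Gamma_F$.
\end{lemma}

\begin{proof}
It suffices to show that any two triangles with a common edge lie on opposite
sides of it, for then the position of each added vertex is determined by the
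earlier ones. For congruent triangles this follows from
Observation~\ref{obs:nested}. Any other pair consists of a cell and a triangle
$(m,b,a)$ or $(m,a',b')$. If these were on the same side of their common edge, then
$m$ would be interior to the cell, and the edge $(m,z)$, of length $7$, would cross
the boundary of the cell.\qed
\end{proof}

\paragraph{The flap.}
Let $k\in\{1,2,3\}$. A \emph{flap of size $k$} is attached to an edge $(u,v)$ of
length $7$, its \emph{hinge}, as follows. First add an \emph{apex} $w$, joined to
$u$ and $v$ by two \emph{legs} of length $4$. The triangle $(u,v,w)$ is the
\emph{body}. Then add $k$ \emph{tips}, each joined to $w$ by an edge of length $1$
and to one end of the hinge, its \emph{root}, by an edge of length $4$. The root
is $u$ for the first and third tip, and $v$ for the second. A tip, its root, and
$w$ form a triangle, called a \emph{fin}. Attaching a flap to a $2$-tree gives a
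$2$-tree.

In a realization, a fin is \emph{folded} if it lies on the same side of its leg as
the body, and \emph{spread} otherwise. The \emph{roof} of the flap is the isosceles
right triangle that has the hinge as its hypotenuse and contains the apex.

Let $\alpha$ be the angle of the body at $u$ and at $v$, and let $\delta$ be the
angle of a fin at its root. At $w$, the body has angle $180^\circ-2\alpha$ and a fin
has angle $90^\circ-\delta/2$. From $\cos\alpha=7/8$ and $\cos\delta=31/32$ we get
$25^\circ<\alpha<30^\circ$ and $10^\circ<\delta<15^\circ$. Hence
\begin{equation}\label{eq:angles}
\delta<\alpha<60^\circ-\alpha<\alpha+\delta<45^\circ .
\end{equation}

\begin{lemma}\label{lem:cell}
Attach flaps to the sides of a cell $C$, at most one to each side. The resulting
graph has a realization with all apexes inside $C$ if and only if the sizes of the
flaps sum to at most $3$. In that case the realization can be chosen so that each
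flap, except for its hinge, lies in the interior of its roof.
\end{lemma}

\begin{proof}
$(\Longrightarrow)$ Consider a flap of size $k$. Its fins have disjoint interiors,
by Observation~\ref{obs:nested}. So two fins with the same root lie on opposite
sides of their leg. Two fins with different roots are not both folded, as their
angles at the apex sum to $180^\circ-\delta$, which exceeds the angle
$180^\circ-2\alpha$ of the body. Thus at least $k-1$ fins are spread, and these have
distinct roots.

Say that a flap \emph{claims} its hinge and also, for each of its spread fins, the
other side of $C$ incident to the root of that fin. A flap of size $k$ claims at
least $k$ sides. It therefore suffices to show that no side is claimed by two
flaps.

Let $C=(u,v,x)$ and suppose that two flaps claim $(u,x)$. By symmetry, we may assume
that the first has hinge $(u,v)$ and a spread fin rooted at $u$. If angles at $u$ are
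measured from $(u,v)$, this fin covers the interval $[\alpha,\alpha+\delta]$. There
are two cases.
\begin{itemize}
\item The second flap has hinge $(u,x)$. Then its body covers the interval
$[60^\circ-\alpha,60^\circ]$. By~\eqref{eq:angles}, the two intervals overlap and
neither contains the other, contrary to Observation~\ref{obs:nested}.
\item The second flap has hinge $(x,v)$ and a spread fin rooted at $x$. Then the two
fins are mirror images in the perpendicular bisector of $(u,x)$. The edge from $u$ to
the tip of the first fin has length $4$ and makes an angle
$60^\circ-\alpha-\delta<\alpha$ with $(u,x)$. As $4\cos\alpha=7/2$, this edge crosses
the bisector, and hence it crosses its own mirror image, a contradiction.
\end{itemize}

$(\Longleftarrow)$ In each flap, fold one fin and spread the others, so that the
spread fins have distinct roots. The tip of the folded fin is interior to the body,
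since $\delta<\alpha$ and $90^\circ-\delta/2<180^\circ-2\alpha$. The tip of a spread
fin is at distance $4$ from its root, at an angle $\alpha+\delta\in(\alpha,45^\circ)$
from the hinge. It is therefore interior to the roof, and on the same side of the
perpendicular bisector of the hinge as its root. So each flap by itself is drawn
without crossings and, except for its hinge, in the interior of its roof, which is
contained in $C$.

It remains to check that different flaps do not cross. Cut $C$ into three triangles
by joining its center $o$ to its vertices. Since $\alpha<30^\circ$, each body lies,
except for its hinge, in the interior of its own one of these triangles. Hence only
a spread fin can cause a crossing. If there are a spread fin and more than one flap,
then there are exactly two flaps, of sizes $2$ and $1$. Let their hinges be $(u,v)$
and $(v,x)$, respectively. In the first flap, choose the fin rooted at $u$ as the
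spread one. This fin lies within distance $4$ of $u$. The second flap lies in the
triangle $(o,v,x)$, whose distance from $u$ is $|uo|=7/\sqrt3>4$. So they do not
meet.\qed
\end{proof}

\subsection{Proof of the reduction}\label{sec:proof}

\paragraph{Proof of Theorem~\ref{th:main}.}
Take $N$ and $H$ from Lemma~\ref{lem:orientation}, and build the frame $F$. For each
edge $e$ of $H$, attach flaps of the same size as $e$, as follows. If the two cells of
$e$ are in the same row, attach one flap to their common side. Otherwise the two cells
face each other across a window, which contains no part of a connector because $H$
avoids the rhombi $R_{0,j}$. In this case attach one flap to the bottom and one to the
top of the window. The result is a weighted $2$-tree $G$ with lengths $1$, $4$,
and~$7$. It is constructed in polynomial time, and no coordinates need to be computed.
By Lemma~\ref{lem:orientation}, it suffices to show that $G$ has a realization if and
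only if $H$ has a feasible orientation.

Suppose that $G$ has a realization. By Lemma~\ref{lem:frame}, we may assume that $F$
is drawn as $\Gamma_F$. Every edge $e$ of $H$ has a flap whose apex is inside one of
the two cells of $e$. This is clear if $e$ has one flap. If $e$ has two flaps and
neither apex were inside its cell, then both apexes would be at the center of the
window, whereas distinct vertices occupy distinct points. Direct $e$ towards a cell
that contains the apex of one of its flaps. By Lemma~\ref{lem:cell}, this orientation
is feasible.

Suppose now that $H$ has a feasible orientation. Draw $F$ as $\Gamma_F$. Every edge
entering a cell $C$ has one flap hinged on a side of $C$, and we draw these flaps inside
$C$ by Lemma~\ref{lem:cell}. The remaining flaps are hinged on windows, at most one on
each. Draw each of them in its window, with the shape that Lemma~\ref{lem:cell} provides
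for a single flap. It fits, because its roof has height $7/2<\sqrt{15}$. Every flap,
except for its hinge, now lies in the interior of a cell or of a window without a
connector. These open regions are disjoint from one another and from the edges of
$\Gamma_F$, so we have a realization of $G$.

Finally, to obtain exactly four lengths, add to $G$ a vertex joined by two edges of
length $5$ to the ends of an edge on the bottom of row $0$. In the realization just
constructed, this vertex can be placed below row $0$, where nothing else is drawn. So
the new $2$-tree also has a realization if and only if $\phi$ is satisfiable.\qed

\section{Conclusions and Open Problems}\label{sec:conclusions}

We have shown that \FEPR{} is NP-hard for $2$-trees with three distinct edge lengths.
Together with the linear-time algorithm of~\cite{abd} for two lengths, this determines
the complexity of the problem for every bound on the number of distinct lengths.

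Our proof uses one particular triple of lengths. It would be interesting to know which
triples make the problem hard. Moreover, our instances are not outerplanar, since some
of their edges belong to three triangles. The reduction therefore does not address the
question, raised in~\cite{abd}, of the complexity of \FEPR{} for maximal outerplanar
graphs.

\end{document}
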